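\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stable hemihelices with arbitrarily many perversions]{Stable hemihelices with arbitrarily many perversions in prestrained thin elastic rods}
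\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a thin two-layer prestrained rod under terminal tension, together with its limit model, a Kirchhoff rod with intrinsic curvature. Under an explicit condition on the stiffnesses we determine the global minimizers of long rods at every tension. We then prove that, below an explicit threshold and outside a discrete set of loads, long rods have stable hemihelical configurations with any number of perversions. The lengths of the helical segments, except the longest ones, can be prescribed up to a bounded error, and the number of stable configurations grows exponentially with the length of the rod. They give rise to local minimizers of the three-dimensional energy. Finally we show that the existence theorem fails above the threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A slender body made of layers with different natural lengths behaves like a rod with intrinsic curvature. Building on the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} and on the rod theory of Mora and M\"uller \cite{MM}, Cicalese, Ruf and Solombrino \cite{CRS1} made this precise by $\Gamma$-convergence (see also \cite{KO}). They also showed that strict local minimizers of the rod energy give rise to local minimizers in three-dimensional nonlinear elasticity.

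Their motivation was an experiment of Liu, Huang, Su, Bertoldi and Clarke \cite{Liu}. A stretched rubber strip is bonded to an unstretched one, and the tension that holds the pair straight is lowered. Sometimes the result is a helix. At other times it is a \emph{hemihelix}, a succession of right-handed and left-handed helical segments joined by short transition zones called \emph{perversions}. Many perversions can coexist, and they persist. Since each of them costs energy, and no topological obstruction prevents two neighbouring ones from cancelling, it is not clear that such shapes can be local minimizers.

Goriely and Tabor \cite{GT} and McMillen and Goriely \cite{MG} described a single perversion as a heteroclinic orbit of the Kirchhoff equations. They studied it by a normal form near the straight state and by numerical continuation. Domokos and Healey \cite{DH} proved local bifurcation results for finite rods and computed branches of equilibria with several perversions. The closest result on stability is \cite{CRS2}, where the first branch bifurcating from the straight clamped rod, which has one perversion, is shown to consist of local minimizers near the critical force. It is observed there that the higher branches are unstable near the straight state, and the case of multiple perversions is left open. In this paper we answer that question for long rods.

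Let us describe the results. A configuration is a field of frames $R\in W^{1,2}((0,L),SO(3))$, and its energy under the tension $f>0$ is
\begin{equation}\label{energy}
E(R)=\int_0^L\frac12\langle \bC(\omega-ke_2),\omega-ke_2\rangle-f\langle e_1,Re_1\rangle\ds .
\end{equation}
Here $\omega$ is the axial vector of $R^TR'$, $k>0$ is the intrinsic curvature, and $\bC=\diag(c_{23},c_{13},c_{12})$ contains the torsional stiffness and the two bending stiffnesses. The ends are either clamped or free to turn about the direction of the load. Throughout the paper we assume
\begin{equation}\label{moduli}
p:=\frac{c_{23}}{c_{13}}\le\frac43,\qquad q:=\frac{c_{23}}{c_{12}}\le 2 .
\end{equation}
For the rubber considered in \cite{CRS1} this covers all rectangular cross sections of aspect ratio at most $38$ (Remark \ref{rem-moduli}). Two explicit loads govern the problem:
\[
0<f_*<f_c:=\frac{(c_{13}k)^2}{c_{23}} .
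\]
The value $f_*$ is given in Lemma \ref{spectrum}. For a square rubber strip $f_*\approx0.92\,f_c$.

We first treat global minimizers (Theorem \ref{global}). For $f\ge f_c$ they are straight, whatever the length. For $f<f_c$ and large $L$ they are close to a single helix away from the ends, so they have no perversion.

Our main result, Theorem \ref{main}, concerns the loads $f<f_*$ outside an exceptional set which can accumulate only at $0$. It gives stable hemihelices with $N$ perversions for every $N$ up to a constant times $L$, under both boundary conditions. The lengths of the helical segments can be prescribed up to an error independent of $N$ and $L$. The only exception is the longest segment, or the two longest for a clamped rod, which must then have opposite handedness. In particular there are exponentially many stable states (Corollary \ref{count}), and they yield local minimizers of the three-dimensional energy (Theorem \ref{threeD}). Stability means here that a compact set of configurations of equal energy is surrounded by an energy barrier. No closeness to a bifurcation point is required, and no transversality is assumed. Theorem \ref{sharp} shows that the threshold is optimal: above $f_*$, the places at which an optimal perversion can be held on a semi-infinite rod have density zero.

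The proof has three ingredients. The first is an explicit null Lagrangian which turns \eqref{energy} into a nonnegative double-well functional for curves on the sphere, with the two helices as wells. It is a critical subsolution in the sense of \cite{FS}. The second is that there are only finitely many optimal transitions between the wells. Analyticity gives an all-or-nothing alternative of a kind familiar in variational gluing (see \cite{BS,MR}), and we decide it by continuation in the load. The third is that for $f<f_*$ the interaction of neighbouring transitions oscillates with their distance. It therefore has infinitely many local minima, in which the perversions are locked.

Locking by oscillating tails is a known mechanism \cite{CER}. Multibump orbits near a saddle-focus were constructed by Devaney \cite{Dev} and by Buffoni and S\'er\'e \cite{BS}, and locally minimizing ones, for fourth-order scalar equations, by Kalies, Kwapisz and VanderVorst \cite{KV,KKV}. The passage from frames to the sphere is Routh's classical reduction, and the helical equilibria and the linearization about them are standard in the literature on rods (see \cite{MG}). For the optimality of $f_*$ we continue Shilnikov's boundary value problem \cite{Sh} to complex lengths, following an idea from Il'yashenko's work on limit cycles \cite{Il}.

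As in \cite{CRS1}, self-contact is not taken into account. We also do not address which stable state is selected during unloading; see \cite{LA} for the role of large prestrain in that question.

\section{Notation and preliminaries on the model}

Subscripts of vectors denote components in the standard basis $e_1,e_2,e_3$. We write $\Sp$ for the unit sphere, $Q(\phi)$ for the rotation by the angle $\phi$ about $e_1$, and $|a|_{\bC}^2=\langle\bC a,a\rangle$. The letters $c,C$ stand for positive constants whose values may vary.

\subsection{The three-dimensional energy and its limit}
Let $S\subset\R^2$ be a bounded Lipschitz domain of unit area. Assume that $x_2$, $x_3$ and $x_2x_3$ have zero integral over $S$, and that $x_2$ has zero integral over $S\cap\{x_3>0\}$. Let $W$ be a frame indifferent and isotropic stored energy, of class $C^2$ near $SO(3)$, with $W(I)=0$ and $W\ge c\dist^2(\cdot,SO(3))$. For $\chi>0$ and thickness $h>0$ the prestrain is
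\[
A_h=\diag\big(1+h\chi,(1+h\chi)^{-1/2},(1+h\chi)^{-1/2}\big)\ \text{ if }x_3>0,\qquad A_h=I\ \text{ if }x_3<0 .
\]
With $\Omega=(0,L)\times S$ and $\nabla_hv=(\partial_1v\,|\,h^{-1}\partial_2v\,|\,h^{-1}\partial_3v)$ we set
\[
E_h(v)=\int_\Omega W(\nabla_hv\,A_h)\,\mathrm{d}x-h^2f\int_Sv_1(L,x')\,\mathrm{d}x' .
\]
A deformation $v\in W^{1,2}(\Omega,\R^3)$ is admissible if
\[
v(0,x')=M_0(0,hx')^T,\qquad v(L,x')-\int_Sv(L,\cdot)=M_L(0,hx')^T .
\]
Under \emph{clamping} $M_0=M_L=I$. Under \emph{weak clamping} $M_0$ and $M_L$ are arbitrary rotations about $e_1$. Accordingly, $R$ is called admissible if $R(0)=R(L)=I$ in the first case, and if $R(0)e_1=R(L)e_1=e_1$ in the second.

\begin{theorem}[{\cite[Section 3]{CRS1}}]\label{gamma}
Under either boundary condition, an admissible sequence with $h\to0$ and $E_h(v_h)\le Ch^2$ has a subsequence along which $\nabla_hv_h$ converges in $L^2$ to an admissible $R$. With respect to this convergence $h^{-2}E_h$ $\Gamma$-converges, up to an additive constant, to a functional of the form \eqref{energy}.
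\end{theorem}

\begin{remark}\label{rem-moduli}
Let $Y$ be Young's modulus, $\nu\in[0,\frac12)$ Poisson's ratio and $I_j=\int_Sx_j^2$. By \cite[Section 3.2]{CRS1} we have $c_{13}=YI_3$, $c_{12}=YI_2$ and $c_{23}=Y\tau_S/(2+2\nu)$, where
\[
\tau_S=\min_\varphi\int_S(x_3+\partial_2\varphi)^2+(\partial_3\varphi-x_2)^2 .
\]
Testing with multiples of $x_2x_3$ gives $\tau_S\le4I_2I_3/(I_2+I_3)$. Hence $q\le2$ always holds, and $p\le\frac43$ holds whenever $(1-2\nu)I_2\le2(1+\nu)I_3$. This is true for every material if $I_2\le2I_3$, and for every cross section in the incompressible limit. For the Lam\'e constants $0.326$ GPa and $0.654$ MPa used in \cite{CRS1} it is true if $\sqrt{I_2/I_3}\le38$.
\end{remark}

\subsection{Stable sets}
Under weak clamping $E$ is invariant under $R\mapsto Q(\phi)R$, so no local minimizer is strict. We use the following notion.

\begin{definition}\label{stable}
A nonempty set $\cK$ of admissible configurations is \emph{stable} if it is compact in the uniform topology, the energy has a constant value on $\cK$, and every admissible configuration outside $\cK$ which is uniformly close enough to $\cK$ has strictly larger energy.
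\end{definition}

Every element of a stable set is a local minimizer in the uniform topology, hence also in $W^{1,2}$, and so it is a smooth equilibrium.

\subsection{Choice of units}
Since $p\le\frac43$, the formula
\begin{equation}\label{load}
f=\frac{c_{23}k^2z}{(1-(1-p)z^2)^2}
\end{equation}
defines an increasing bijection from $z\in(0,1]$ to $f\in(0,f_c]$. We use $z$ and $f$ interchangeably as parameters and put $w=\sqrt{1-z^2}$. After rescaling length and energy we may assume, for each such load,
\begin{equation}\label{units}
\bC^{-1}=\diag(1,p,q),\qquad k=pz^2+w^2,\qquad f=z .
\end{equation}

\section{Global minimizers}

\subsection{Reduction to a double-well problem on the sphere}
Let $n=R^Te_1\in\Sp$ be the direction of the load in the material frame. Then $n'=n\times\omega$ and $\langle e_1,Re_1\rangle=n_1$, and both boundary conditions give $n(0)=n(L)=e_1$. We introduce
\begin{equation}\label{calibration}
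u(n)=-n_3\psi(n_1),\qquad\psi(t)=\frac z2\Big(1+\frac{2-z^2}{2-zt}\Big).
\end{equation}
We have $u(n)'=\langle m(n),\omega\rangle$, where
\[
m=\nabla u\times n=\big(\psi n_2,\ \psi'n_3^2-\psi n_1,\ -\psi'n_2n_3\big).
\]
Set $H=\frac12z^2(1+(1-p)z^2)$. Completing the square gives
\begin{equation}\label{square}
\tfrac12|\omega-ke_2|^2_{\bC}-zn_1+H-u(n)'=\tfrac12|\omega-ke_2-\bC^{-1}m|_{\bC}^2+V(n),
\end{equation}
where $V=H-\frac12\langle\bC^{-1}m,m\rangle-km_2-zn_1$. The reason for the choice \eqref{calibration} is the following inequality, which is proved in the appendix.

\begin{lemma}\label{positivity}
There is an absolute constant $c>0$ such that, for all $z\in(0,1]$ and $n\in\Sp$,
\[
V(n)\ge cz^2\big(n_3^2+(1-zn_1)(n_1-z)^2\big).
\]
\end{lemma}

We call $n^\pm=(z,\pm w,0)$ the \emph{wells}. Since $\psi(z)=z$, at these points
\[
m=(\pm zw,-z^2,0),\qquad ke_2+\bC^{-1}m=\pm wn^\pm,\qquad V=0 .
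\]
The configurations with $n\equiv n^\pm$ and $\omega\equiv\pm wn^\pm$ are $R(s)=Q(\pm ws)R(0)$. For $z<1$ they are two helices of opposite handedness with axis $e_1$.

For $v\perp n$ let $\omega_*(n,v)$ minimize $|\omega-ke_2|_{\bC}$ on the line $\{\omega:n\times\omega=v\}$. It is affine in $v$, and
\begin{equation}\label{spin}
\omega_*(n,0)=\vartheta(n)n,\qquad\vartheta(n)=k\frac{\langle\bC e_2,n\rangle}{\langle\bC n,n\rangle},\qquad\vartheta(n^\pm)=\pm w .
\end{equation}
Define a Riemannian metric and a vector field on $\Sp$ by
\[
|v|_n=\min\{|\omega|_{\bC}:n\times\omega=v\},\qquad X(n)=n\times(ke_2+\bC^{-1}m(n)),
\]
and set
\[
\cL(n,v)=\tfrac12|v-X(n)|_n^2+V(n),\qquad J(n;I)=\int_I\cL(n,n')\ds .
\]
We call $J$ the \emph{action}, and omit $I$ when it is the whole domain of $n$. Minimizing \eqref{square} along the above line and integrating, we find for admissible $R$
\begin{equation}\label{reduction}
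E(R)+HL=J(n)+\frac12\int_0^L|\omega-\omega_*(n,n')|_{\bC}^2\ds .
\end{equation}
Every $W^{1,2}$ curve with $n(0)=n(L)=e_1$ comes from a weakly clamped $R$ with $R(0)=I$ and $\omega=\omega_*(n,n')$. In view of this, for the semi-infinite rod ($L=\infty$) we take as configurations the curves with $n(0)=e_1$, equipped with $\omega=\omega_*$, and as energy the action.

We collect some properties of $\cL$ for $0<z<1$. It is real analytic in $(n,v,z)$. Let $d(n)=\dist(n,\{n^+,n^-\})$. Since $X(n^\pm)=0$ and $d(n)\le C(|n_3|+|n_1-z|)/w$, Lemma \ref{positivity} gives
\begin{equation}\label{coercive}
c\,(|v|^2+d(n)^2)\le\cL(n,v)\le C\,(|v|^2+d(n)^2).
\end{equation}
Here $c$ is locally uniform in $z\in(0,1)$ and $C$ is independent of $z$. In particular $|(d(n)^2)'|\le C\cL(n,n')$ along every curve, and hence, locally uniformly in $z$,
\begin{equation}\label{trap}
\sup_Id(n)^2\le C\,J(n;I)\qquad\text{if }|I|\ge1 .
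\end{equation}
So a curve of finite action on a half-line converges to a well. Along \emph{extremals}, that is, solutions of the Euler--Lagrange equation of $J$, the quantity
\begin{equation}\label{hamiltonian}
\cH(n,v)=\partial_v\cL\cdot v-\cL=\tfrac12|v|_n^2-\tfrac12|X(n)|_n^2-V(n)
\end{equation}
is constant. It vanishes on extremals of finite action on a half-line. Such an extremal, unless it is constant, never meets a well and never has zero velocity. Finally, $J$ is invariant under the \emph{reflection} $n\mapsto(n_1,-n_2,n_3)$ and under the \emph{reversal} $n(s)\mapsto(n_1,n_2,-n_3)(-s)$.

\subsection{Straight and helical minimizers}
For $0<z<1$ the direct method shows that
\[
\sigma_0=\min\{J(n;(0,\infty)):n(0)=e_1\},\qquad\sigma=\min\{J(n;\R):n_2(0)=0\}
\]
are attained. Both are positive. We call the minimizers of the first problem \emph{initial layers}, and their reversals \emph{final layers}. An \emph{optimal perversion} is a minimizer of the second problem whose limits at $\pm\infty$ are different wells. One exists, since we may reflect half of any minimizer. All these curves are called \emph{optimal transitions}.

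Every curve joining the two wells meets $\{n_2=0\}$. Hence an optimal perversion $\gamma$ minimizes $J$ among all such curves and is an extremal. By the reflection symmetry and uniqueness for the Cauchy problem, the zeros of $\gamma_2$ are simple. There is only one, because reflecting $\gamma$ between two zeros would produce a minimizer with a corner.

\begin{definition}\label{hemihelix}
Let $0=t_0<t_1<\dots<t_{N+1}=L$. An admissible configuration is a \emph{$\delta$-hemihelix with perversions at $t_1,\dots,t_N$} if $\|\omega-\omega_*(n,n')\|_{L^2}\le\delta$ and the following holds. There are an initial layer $\gamma^0$, optimal perversions $\gamma^1,\dots,\gamma^N$ and a final layer $\gamma^{N+1}$, with $\gamma^i(+\infty)=\gamma^{i+1}(-\infty)$, such that
\[
|n(s)-\gamma^i(s-t_i)|\le\delta\qquad\text{whenever }|s-t_i|=\min_j|s-t_j| .
\]
If $L=\infty$ the final layer is omitted.
\end{definition}

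\begin{theorem}\label{global}
Under either boundary condition the following holds.
\begin{itemize}
\item[(i)] If $f\ge f_c$, then for every $L<\infty$ the global minimizers of $E$ are exactly the constant admissible frames.
\item[(ii)] If $0<f<f_c$, then $\min E=-HL+2\sigma_0+o(1)$ as $L\to\infty$. Given $\delta>0$, for large $L$ every global minimizer is a $\delta$-hemihelix with $N=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $z=1$, Lemma \ref{positivity} shows that the right-hand side of \eqref{reduction} is nonnegative, and that it vanishes exactly when $n\equiv e_1$ and $\omega\equiv\omega_*(e_1,0)=0$. Increasing the load adds a nonnegative multiple of $\int(1-n_1)$ to $E(R)-E(I)$.

(ii) Join an initial layer to its reversal by a cut-off near $L/2$. This gives a curve of action $2\sigma_0+o(1)$, which we lift with $R(0)=I$ and $\omega=\omega_*$. Then $R(L)=Q(\phi)$ with $|\phi|\le\pi$. The frame $Q(-\phi s/L)R(s)$ is clamped, and by \eqref{reduction} its energy is larger by $O(1/L)$. This proves the upper bound.

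Now take minimizers for a sequence $L\to\infty$. Along a subsequence, $n$ and $n(L+\cdot)$ converge locally uniformly and weakly in $W^{1,2}_{\rm loc}$ to two curves on half-lines, each of action at least $\sigma_0$. Lower semicontinuity gives the lower bound and shows that the limits are layers. It also shows that the last term of \eqref{reduction} tends to zero, and that $\limsup_LJ(n;(T,L-T))\to0$ as $T\to\infty$. We conclude by \eqref{trap}.
\end{proof}

\begin{remark}
Part (i) was proved in \cite[Theorem 5.3]{CRS1} for sufficiently large, unspecified loads. By (ii), $f_c$ is the smallest bound that is valid for all lengths.
\end{remark}

\section{Optimal transitions and their interaction}

Throughout this section $0<z<1$. Near a well we work in an analytic chart centred at the well and depending analytically on $z$.

\subsection{Linearization at the helices}
We set
\begin{align*}
g_1(z)&=pz^2-(1-z^2)\big(2+(1-p)(1-q)z^2\big),\\
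g_2(z)&=(1-z^2)\big(1+3(1-p)z^2\big)\big(1-(1-q)z^2\big).
\end{align*}

\begin{lemma}\label{spectrum}
The equation $g_1=2\sqrt{g_2}$ has exactly one root $z_*\in(0,1)$. Let $f_*$ be the corresponding load \eqref{load}. The wells are hyperbolic equilibria of the Euler--Lagrange flow. Their eigenvalues are $\pm\alpha\pm i\beta$ with $\alpha,\beta>0$ if $f<f_*$, and they are real and distinct if $f>f_*$. The local stable and unstable manifolds are graphs $\{v=F^s(x)\}$ and $\{v=F^u(x)\}$, with $F^s,F^u$ analytic in $(x,z)$.
\end{lemma}

\begin{proof}
The function $z^{-2}(2\sqrt{g_2}-g_1)$ equals
\[
2\sqrt{w^2\big(z^{-2}+3(1-p)\big)\big(z^{-2}-(1-q)\big)}+w^2\big(2z^{-2}+(1-p)(1-q)\big)-p .
\]
By \eqref{moduli} all factors are positive and decreasing on $(0,1)$. So the function decreases from $+\infty$ to $-p$, which proves the first claim.

By \eqref{coercive} the quadratic part $\cL_2$ of $\cL$ at a well is positive definite in $(x,v)$. Solutions of the linearized equation satisfy $2\cL_2=(\partial_v\cL_2\cdot x)'$. Therefore a solution vanishes if it is periodic, or if it decays on a half-line and has $x=0$ at its endpoint. Thus there is no eigenvalue on the imaginary axis, and the stable and unstable subspaces are graphs over the $x$-plane. The analytic stable manifold theorem with parameters gives $F^s$ and $F^u$.

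It remains to compute the eigenvalues. Extremals, lifted with $\omega=\omega_*$, are the equilibria of $E$ whose moment $M=\bC(\omega-ke_2)$ is orthogonal to $n$. They solve the Kirchhoff equations
\[
M'=M\times\omega+z\,n\times e_1,\qquad n'=n\times\omega
\]
on the manifold $\{|n|=1,\ \langle M,n\rangle=0\}$. At $n^+$, the variations $(\mu,y)$ of $(M,n)$ satisfy
\begin{align*}
\mu_1'&=-(qz^2+w^2)\mu_3,& y_1'&=qw\mu_3-w^2y_3,\\
\mu_2'&=(1-q)zw\mu_3+zy_3,& y_2'&=-qz\mu_3+zwy_3,\\
\mu_3'&=\mu_1-(1-p)zw\mu_2-zy_2,& y_3'&=-w\mu_1+pz\mu_2+w^2y_1-zwy_2 .
\end{align*}
This linear map interchanges the $(\mu_3,y_3)$-plane and the plane $\{\mu_3=y_3=0\}$ of the tangent space. With $b=(1-p)(1-q)z^2$, its square acts on the first plane by the matrix
\[
\begin{pmatrix}-w^2(1+b)&-(2-p)z^2w\\ w(1+q-b)&pz^2-w^2\end{pmatrix},
\]
whose trace is $g_1$ and whose determinant is $g_2$. The characteristic polynomial is therefore $\lambda^4-g_1\lambda^2+g_2$. Since it has no root on the imaginary axis, $g_1>-2\sqrt{g_2}$. The type of the roots is then decided by the sign of $2\sqrt{g_2}-g_1$.
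\end{proof}

For $x,y$ near a well we define
\[
\cS^+(x)=\min_{n(0)=x}J(n;(0,\infty)),\qquad\cS^-(y)=\min_{n(0)=y}J(n;(-\infty,0)).
\]
By \eqref{coercive} and \eqref{trap} the minimizers stay near the well, and since $\cH=0$ their velocity is small. Hence they are the orbits of $F^s$ and $F^u$ through $x$ and $y$. We call them the \emph{optimal tails}.

\subsection{Finiteness of the set of optimal transitions}
Let $\cF$ be the set of loads in $(0,f_c)$ for which there are infinitely many optimal perversions.

\begin{proposition}\label{finite}
The set $\cF$ has no accumulation point in $(0,f_c]$. For every $f\in(0,f_c)$ there are only finitely many initial and final layers.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} Let $z_j\to z\in(0,1)$ and let $\gamma^j$ be optimal perversions for $z_j$. Since $\cH=0$, their velocities are bounded, and a subsequence converges in $C^1_{\rm loc}$ to a curve $\gamma$ with $\gamma_2(0)=0$. Fatou's lemma and a cut-off of an optimal perversion for $z$ give
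\[
\sigma(z)\le J(\gamma)\le\liminf_j\sigma(z_j)\le\limsup_j\sigma(z_j)\le\sigma(z).
\]
So no action escapes to infinity. By \eqref{trap} the convergence is uniform on $\R$, and $\gamma$ is an optimal perversion. The same argument applies to layers.

\emph{Step 2: an alternative.} By reflection it suffices to consider perversions from $n^-$ to $n^+$. For $z$ near a given value, let $\Sigma$ be a small ellipse around $n^-$ which is a level set of a quadratic Lyapunov function for $F^u$. For $x\in\Sigma$ let $\gamma^{z,x}$ be the extremal with initial state $(x,F^u(x))$. Every nonconstant extremal issuing from the equilibrium $n^-$ is a translate of exactly one of these. Let $Z_z$ be the set of $x\in\Sigma$ for which $\gamma^{z,x}$ is a translate of an optimal perversion. By Step 1 the set $Z=\{(z,x):x\in Z_z\}$ is closed.

Given $(z_0,x_0)\in Z$, fix $T$ so large that $\gamma^{z_0,x_0}(T)$ is close to $n^+$. Near $(z_0,x_0)$ the function
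\[
\Delta(z,x)=(\gamma^{z,x})'(T)-F^s(\gamma^{z,x}(T))
\]
is analytic. It vanishes on $Z$, because the tails of an optimal perversion are optimal. Conversely, suppose that $\Delta(z,\cdot)=0$ on an arc. The corresponding extremals then all converge to $n^+$, and their derivatives with respect to $x$ decay exponentially at both ends. By the first variation formula they all have the same action.

Consequently every accumulation point of $Z_z$ is an interior point of $Z_z$. Since $\Sigma$ is compact and connected, either $Z_z$ is finite or $Z_z=\Sigma$. The second case occurs exactly for the loads in $\cF$.

\emph{Step 3: continuation in the load.} Let $z_0\in(0,1)$ be an accumulation point of $\cF$. Then $Z_{z_0}=\Sigma$. Near each $(z_0,x_0)$ the function $\Delta(z,\cdot)$ vanishes identically for a sequence of values $z\to z_0$, and so $\Delta\equiv0$ there. By compactness of $\Sigma$, for all $z$ near $z_0$ every $\gamma^{z,x}$ joins $n^-$ to $n^+$, with an action independent of $x$. One of them is optimal, hence all are. Thus the set of accumulation points of $\cF$ is open and closed in $(0,1)$. It remains to show that $\cF$ contains no $z$ close to $1$.

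\emph{Step 4: loads close to $f_c$.} Suppose $Z_z=\Sigma$. The loops $x\mapsto\gamma^{z,x}(s)$, $s\ge0$, avoid $n^-$, and by Step 1 they converge uniformly to $n^+$ as $s\to\infty$. Since $\Sigma$ is not contractible in $\Sp\setminus\{n^-,-e_1\}$, some optimal perversion passes through $-e_1$. For $z\ge\frac12$, Lemma \ref{positivity} gives $\cL(n,v)\ge c|v|$ on $\{n_1\le0\}$, with $c$ independent of $z$. Hence $\sigma\ge c$. On the other hand, joining the wells by the short great-circle arc in unit time gives $\sigma\le Cw^2$ by \eqref{coercive}. These bounds are incompatible when $z$ is close to $1$.

\emph{Step 5: layers.} Fix $z$. Let $Z'$ be the closed set of $x\in\Sigma$ such that the restriction of $\gamma^{z,x}$ to some $(-\infty,T_x]$ is a translate of a final layer. By minimality $T_x$ is the first time at which $\gamma^{z,x}=e_1$, and by Step 1 it is continuous on $Z'$.

Let $x_0$ be an accumulation point of $Z'$. For $x$ near $x_0$, the curve $\gamma^{z,x}$ crosses a fixed analytic arc through $e_1$, transversal to $\gamma^{z,x_0}$, at a time near $T_{x_0}$ which is analytic in $x$. By analyticity the crossing point is always $e_1$. Since $\cH=0$, the action up to that time is constant. Thus $x_0$ is interior to $Z'$, and so either $Z'$ is finite or $Z'=\Sigma$.

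In the second case an optimal perversion begins with a final layer. Exchanging that layer for a different one gives a second minimizing connection, which agrees with the first on a half-line. This contradicts uniqueness for the Cauchy problem. The remaining layers are obtained by reflection and reversal.
\end{proof}

\subsection{The interaction energy}
For $x,y$ near the same well and $T\ge2$ we set
\[
\cS_T(x,y)=\min\{J(n;(0,T)):n(0)=x,\ n(T)=y\}.
\]

\begin{proposition}\label{interaction}
Let $f<f_*$. For $x,y$ in a sufficiently small neighbourhood of a well, the minimizer $\xi_T$ is unique and satisfies $\int_0^Td(\xi_T)+|\xi_T'|\ds\le C$. After rescaling to $[0,1]$ it depends continuously on $T$ in $C^1$. Moreover, uniformly in $x,y$ as $T\to\infty$,
\begin{equation}\label{expansion}
\cS_T(x,y)=\cS^+(x)+\cS^-(y)+e^{-\alpha T}\Big(\re\big(\varkappa(x,y)e^{i\beta T}\big)+o(1)\Big).
\end{equation}
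The complex function $\varkappa$ is continuous, and it is nonzero if neither $x$ nor $y$ is the well.
\end{proposition}

\begin{proof}
We have $\cS_T\le C(|x|^2+|y|^2)$. By \eqref{trap} a minimizer stays close to the well. Since $|\cH|\le C\cL$, the constant value $\cH_T$ of $\cH$ along it is small, and by \eqref{hamiltonian} so is the velocity. Thus $(\xi_T,\xi_T')$ stays in a ball on which $\cL$ is uniformly convex in $(x,v)$. This gives uniqueness. Continuity in $T$ follows from uniqueness and compactness.

Let $\Lambda$ be the matrix of the linearized flow, with stable and unstable subspaces $E^s$ and $E^u$. Let $\xi^+$ and $\xi^-$ be the optimal tails of $x$ and $y$. By Poincar\'e's linearization theorem for the planar foci $F^s$ and $F^u$,
\[
(\xi^\pm,(\xi^\pm)')(s)=e^{s\Lambda}a^\pm+O(e^{-2\alpha|s|})\qquad\text{for }\pm s\ge0 .
\]
Here $a^+=a^+(x)\in E^s$ and $a^-=a^-(y)\in E^u$ are continuous and vanish only at the well.

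Let $\tilde\xi(s)$ be $\xi^+(s)+\xi^-(s-T)$, corrected by an affine function of size $O(e^{-\alpha T})$ so that it has endpoints $x$ and $y$. The Euler--Lagrange expression is a smooth function of position, velocity and acceleration which vanishes at $0$ and along both tails. Its value along $\tilde\xi$ is therefore $O(e^{-\alpha s}e^{-\alpha(T-s)})=O(e^{-\alpha T})$. Testing with $\tilde\xi-\xi_T$ and using uniform convexity, we obtain
\begin{equation}\label{approx}
\|\xi_T-\tilde\xi\|_{W^{1,2}(0,T)}\le C\sqrt T\,e^{-\alpha T}.
\end{equation}
This gives the integral bound, and also $\cS_T\to\cS^+(x)+\cS^-(y)$.

Let $B$ be the Hessian of $\cH$ at the well. By \eqref{hamiltonian} and Lemma \ref{positivity} it is a nondegenerate bilinear form. It is invariant under $e^{s\Lambda}$, so it vanishes on $E^s\times E^s$ and on $E^u\times E^u$, and pairs $E^s$ with $E^u$ nondegenerately. Since $\cH$ is quadratic in $v$, it differs from $\frac12B$ by $O(|x|(|x|^2+|v|^2))$. Averaging $\cH(\xi_T,\xi_T')$ over $(\frac T2,\frac T2+1)$ and using \eqref{approx}, we find
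\[
\cH_T=B[e^{T\Lambda}a^+,a^-]+O\big(\sqrt T\,e^{-3\alpha T/2}\big).
\]
The main term has the form $e^{-\alpha T}\re(\varkappa_0e^{i\beta T})$ with $\varkappa_0$ continuous in $(x,y)$. If $a^+\ne0$, the vectors $e^{T\Lambda}a^+$ span $E^s$. So $\varkappa_0\ne0$ when both $a^+$ and $a^-$ are nonzero.

Rescaling $\xi_T$ linearly to $(0,T')$ shows that $\cS_{T'}\le\cS_T-\cH_T(T'-T)+C(T'-T)^2$ for $T'$ near $T$. Hence $T\mapsto\cS_T$ is locally Lipschitz, with derivative $-\cH_T$ almost everywhere. Integration over $(T,\infty)$ gives \eqref{expansion} with $\varkappa=\varkappa_0/(\alpha-i\beta)$.
\end{proof}

\section{Stable hemihelical configurations}

\subsection{Existence for the limit model}
We can now prove the main result.

\begin{theorem}\label{main}
Assume \eqref{moduli}, and let $f\in(0,f_*)\setminus\cF$ and $\delta>0$. There are constants $\ell_*,D>0$ with the following property. Let $N\ge1$, let $\ell_0,\dots,\ell_N\ge\ell_*$ and let $L=\ell_0+\dots+\ell_N$.
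\begin{itemize}
\item[(i)] Under weak clamping, let $\cI$ consist of the index of a largest $\ell_i$. The value $\ell_N=\infty$ is allowed.
\item[(ii)] Under clamping, let $\cI$ consist of the indices of two largest $\ell_i$, and assume that these indices have different parity.
\end{itemize}
Put $\ell=\min_{i\in\cI}\ell_i$. Then there is a stable set all of whose elements are $\delta$-hemihelices with $N$ perversions, at points satisfying
\[
|t_{i+1}-t_i-\ell_i|\le D\quad\text{for }i\notin\cI,\qquad t_{i+1}-t_i\ge\ell-D\quad\text{for }i\in\cI .
\]
\end{theorem}

\begin{proof}
We minimize the energy under constraints and show that no inequality constraint is active. Fix optimal transitions $\gamma^0,\dots,\gamma^{N+1}$ as in Definition \ref{hemihelix}. By Proposition \ref{finite} they are taken from a finite list, so all constants below are independent of $N$ and of the $\ell_i$. Decreasing $\delta$, we may assume that $\delta<w$ and that some point $n^\infty\in\Sp$ has distance more than $2\delta$ from all optimal transitions.

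\emph{Step 1: cores and gaps.} By \eqref{coercive} and \eqref{trap} there are $\rho\in(0,\delta/2)$ and $\kappa>0$ with the following properties. For $x,y$ within distance $\rho$ of a well, Proposition \ref{interaction} applies, and every curve on $(0,T)$ from $x$ to $y$ with $\sup d\ge\delta/2$ has action at least $\cS_T(x,y)+\kappa$. The same holds for tails. Fix $\tau\ge1$ such that $d(\gamma^i(s))\le\rho/2$ for $|s|\ge\tau$. For each optimal perversion fix $\zeta^i\in C_c^\infty((-1,1),\R^3)$ with $\int\langle(\gamma^i)',\zeta^i\rangle\ds=1$.

Given $0=t_0<\dots<t_{N+1}=L$, put $T_i=t_{i+1}-t_i$. We call the restrictions of $n$ to $[t_i-\tau,t_i+\tau]\cap[0,L]$ its \emph{cores}, and those to $[t_i+\tau,t_{i+1}-\tau]$ its \emph{gaps}. For a small $\e\le\rho/2$ we impose:
\begin{itemize}
\item[(a)] $|n(t_i+s)-\gamma^i(s)|\le\e$ on the $i$-th core, for all $i$;
\item[(b)] $d(n)\le\delta/2$ on all gaps;
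\item[(c)] $\int\langle n(t_i+s)-\gamma^i(s),\zeta^i(s)\rangle\ds=0$ for $1\le i\le N$.
\end{itemize}
Conditions (a) and (b) imply the pointwise estimate in Definition \ref{hemihelix}.

Extend the $i$-th core by optimal tails (by one tail if $i=0$ or $i=N+1$). Let $\mathcal E_i\ge0$ be the action of the extension minus $J(\gamma^i)$. Let $x_i,y_i$ be the endpoints of the $i$-th gap, and let $\mathcal G_i\ge0$ be its action minus $\cS_{T_i-2\tau}(x_i,y_i)$. Put
\[
r_i=\cS_{T_i-2\tau}(x_i,y_i)-\cS^+(x_i)-\cS^-(y_i).
\]
Then
\begin{equation}\label{decomposition}
J(n)=\sum_iJ(\gamma^i)+\sum_i\mathcal E_i+\sum_i\mathcal G_i+\sum_ir_i .
\end{equation}
If $L=\infty$, the last gap is compared with the optimal tail, and $r_N=0$.

If equality holds somewhere in (b), the corresponding $\mathcal G_i$ is at least $\kappa$. We claim that, for small $\e$ and after decreasing $\kappa$, equality somewhere in (a) implies $\mathcal E_i\ge\kappa$. Indeed, there are only finitely many optimal transitions, and each is determined by its restriction to any interval. So for small $\e$ the only layer satisfying (a) is $\gamma^i$. Likewise the only translates of optimal perversions satisfying (a) are small translates of $\gamma^i$, and (c) excludes all of these except $\gamma^i$. The minimum of $\mathcal E_i$ over the cores that satisfy the constraints, with equality somewhere in (a), is attained. It is therefore positive, which proves the claim.

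We also take $\e$ so small that $\e\int|(\zeta^i)'|\ds\le\frac12$ and that $\varkappa(x_i,y_i)$ differs from $\varkappa_i:=\varkappa(\gamma^i(\tau),\gamma^{i+1}(-\tau))\neq0$ by at most $|\varkappa_i|/4$. Call $T$ a \emph{crest} for the $i$-th gap if $\varkappa_ie^{i\beta(T-2\tau)}$ is real and positive, and a \emph{trough} if it is real and negative. Crests and troughs alternate at distance $\Pi=\pi/\beta$. By \eqref{expansion} there is $c_0>0$ such that, for all large $T_i$,
\begin{equation}\label{wells}
\begin{gathered}
|r_i|\le c_0^{-1}e^{-\alpha T_i},\\
r_i\ge c_0e^{-\alpha T_i}\ \text{ at crests},\qquad r_i\le-c_0e^{-\alpha T_i}\ \text{ at troughs}.
\end{gathered}
\end{equation}
We call a curve \emph{reduced} if $\mathcal E_i<\kappa$ and $\mathcal G_i=0$ for all $i$. A reduced curve is determined by its cores and by the lengths $T_i$.

\emph{Step 2: constraints on the lengths.} Let $K\ge K'>0$ be constants to be chosen. For $i\notin\cI$ pick a trough $T_i^\circ\in[\ell_i-K-3\Pi,\ell_i-K-\Pi]$ and impose
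\begin{itemize}
\item[(d)] $|T_i-T_i^\circ|\le\Pi$ for $i\notin\cI$.
\end{itemize}
Then $T_i\le\ell_i-K$ for these $i$. Under weak clamping the remaining length is automatically at least $\ell$, and we need no further constraint.

Under clamping we must also control the total rotation. Choose a smooth map $\mathcal R:\Sp\setminus\{n^\infty\}\to SO(3)$ with $\mathcal R(n)^Te_1=n$ and $\mathcal R(e_1)=I$. Write $R=Q(\phi)\mathcal R(n)$ with $\phi$ continuous and $\phi(0)=0$. By \eqref{spin}, the condition $\omega=\omega_*$ reads $\phi'=\vartheta(n)+\eta(n)n'$ for a smooth one-form $\eta$. Set
\[
\Phi(n)=\int_0^L\vartheta(n)+\eta(n)n'\ds .
\]
If $\Phi(n)\in2\pi\mathbb Z$, then $n$ has a clamped lift with $\phi(L)=\Phi(n)$ and $E(R)+HL=J(n)$.

Let $\varsigma_i=\pm1$ be the sign of the well of the $i$-th gap. By the parity assumption we can write $\cI=\{i_+,i_-\}$ with $\varsigma_{i_\pm}=\pm1$. The cores of a reduced curve are bounded in $W^{1,2}$, and its gaps obey the integral bound of Proposition \ref{interaction}. Hence, for reduced curves,
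\begin{equation}\label{rotation}
\Big|\Phi(n)-w\sum_i\varsigma_iT_i\Big|\le CN .
\end{equation}
Let $\Phi_0\in2\pi\mathbb Z$ be nearest to $w(\ell_{i_+}-\ell_{i_-}+\sum_{i\notin\cI}\varsigma_iT_i^\circ)$. For $i\in\cI$ pick a crest $T_i'\in[\ell-K'-2\Pi,\ell-K']$. Under clamping we impose
\begin{itemize}
\item[(e)] $\phi(L)=\Phi_0$, and $T_i\ge T_i'$ for $i\in\cI$.
\end{itemize}

Suppose we are given cores with $\mathcal E_i<\kappa$ and lengths $T_i$, $i\notin\cI$, satisfying (d). Put $B=\frac12\sum_{i\notin\cI}(\ell_i-T_i)\ge\frac12(N-1)K$, and consider the reduced curves with $T_{i_\pm}=\ell_{i_\pm}+B\pm\theta$. They have total length $L$. By \eqref{rotation},
\[
|\Phi-\Phi_0-2w\theta|\le2wC_1N,
\]
with $C_1$ independent of $K$ and $K'$. If $K\ge2C_1$, then
\begin{equation}\label{reservoir}
T_{i_\pm}\ge\ell-C_1\qquad\text{for all }|\theta|\le C_1N .
\end{equation}
Since $\Phi$ is continuous in $\theta$, one such $\theta$ gives $\Phi=\Phi_0$. If $K'>C_1$, the lift of the corresponding curve satisfies (e). We refer to this choice of the lengths with index in $\cI$ as \emph{closing}. Under weak clamping, closing simply means choosing the remaining length so that the total is $L$.

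We now fix $K'>C_1$, and then $K\ge\max\{K',2C_1\}$, such that
\begin{equation}\label{constants}
c_0e^{\alpha K'}>3c_0^{-1}e^{\alpha C_1},\qquad c_0e^{\alpha K}>4c_0^{-1}e^{\alpha(K'+2\Pi)} .
\end{equation}
Put $D=K+4\Pi$. All lengths allowed by the constraints are at least $\ell_*-D$. We take $\ell_*$ so large that they exceed $4\tau$, that \eqref{wells} holds for them, and that
\[
\e_*:=c_0^{-1}e^{-\alpha(\ell_*-D)}<\kappa/8 .
\]

\emph{Step 3: no inequality is active at a minimizer.} The class of pairs $(R,(t_i))$ satisfying the constraints is nonempty, as we see by taking the cores of the $\gamma^i$ and the lengths $T_i^\circ$ and closing. It is closed under convergence of the $t_i$ and locally uniform convergence of $R$. So the energy attains its minimum on it. We modify the curve $n$ of a minimizer in three stages, and keep track of \eqref{decomposition}.

First, we replace every core with $\mathcal E_i\ge\kappa$ by that of $\gamma^i$, and every gap by the minimizer with the resulting endpoints. Each replaced core gains at least $\kappa$ and changes the adjacent terms $r_j$ by at most $4\e_*<\kappa/2$ in total. So the action does not increase, and it decreases by at least $\kappa/2$ if (a) or (b) was active.

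Second, whenever (d) is active, $T_i$ is a crest, and we replace it by $T_i^\circ$. By \eqref{wells} this lowers $r_i$ by at least $c_0e^{-\alpha T_i^\circ}\ge c_0e^{-\alpha(\ell-K)}$.

Third, we close. This changes only the terms $r_i$ with $i\in\cI$. It raises their sum by at most
\[
4c_0^{-1}e^{-\alpha(\ell-K'-2\Pi)}\le4\e_*,
\]
which by \eqref{constants} and the choice of $\ell_*$ is less than either of the two gains above. Suppose moreover that an inequality in (e) was active. Before the modification $T_{i_+}+T_{i_-}\ge2\ell$, so one of these lengths was a crest not exceeding $\ell-K'$ and the other was at least $\ell$. By \eqref{wells}, \eqref{reservoir} and \eqref{constants}, closing then changes the sum by at most
\[
-c_0e^{-\alpha(\ell-K')}+3c_0^{-1}e^{-\alpha(\ell-C_1)}<0 .
\]

The resulting curve has a lift in the class with $\omega=\omega_*$. If any inequality had been active, this lift would have smaller energy than the minimizer, by \eqref{reduction}. So none is active. The same comparison gives $\frac12\int|\omega-\omega_*|_{\bC}^2\ds\le4\e_*$ for the minimizer. After increasing $\ell_*$, all minimizers are thus $\delta$-hemihelices with the stated lengths.

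\emph{Step 4: stability.} Let $\cK$ be the set of all $R$ that occur in minimizing pairs. It is compact in the uniform topology by coercivity and lower semicontinuity. If $L=\infty$ we also use that the last gap is an optimal tail.

Let $(R,(t_i))$ be a minimizing pair. The left-hand side of (c) is a smooth function of $t_i$, with derivative
\[
-\int\langle n(t_i+s),(\zeta^i)'(s)\rangle\ds\ge\tfrac12 .
\]
So every admissible $\tilde R$ uniformly close to $R$ satisfies (c) at some points $\tilde t_i$ close to $t_i$. The strict inequalities persist. Under clamping so does $\phi(L)=\Phi_0$, because $\phi(L)\in2\pi\mathbb Z$. Thus $(\tilde R,(\tilde t_i))$ belongs to the class, and either $\tilde R\in\cK$ or $\tilde R$ has strictly larger energy. By compactness $\cK$ is stable.
\end{proof}

\begin{corollary}\label{count}
Let $f$ and $\delta$ be as in Theorem \ref{main}. There is $c>0$ such that, under either boundary condition and whenever $1\le N\le cL<\infty$, there are at least $2^{N-1}$ pairwise disjoint stable sets of $\delta$-hemihelices with $N$ perversions.
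\end{corollary}

\begin{proof}
Choose $\ell_0,\dots,\ell_{N-2}$ freely in $\{\ell_*,\ell_*+2D+5\tau\}$, and let $\ell_{N-1}=\ell_N$ share the remaining length. For small $c$ these two are the largest, and Theorem \ref{main} applies. In its proof each core contains a zero of $n_2$, the gaps contain none, and $T_i>4\tau$. So a configuration determines its points $t_i$ up to $2\tau$, and different choices give disjoint sets.
\end{proof}

\begin{remark}
Equal lengths $\ell_i$ are allowed in both cases of Theorem \ref{main}. If the three stiffnesses coincide, then $f_*=\frac{2\sqrt2}{3}f_c$. For a nearly incompressible square strip $p=q\approx0.56$, and Lemma \ref{spectrum} gives $f_*\approx0.92\,f_c$. Note also that the theorem applies to every cross section satisfying \eqref{moduli}. For long and weakly prestrained rods, a preference for helices at large aspect ratios, such as the one reported in \cite{Liu}, therefore cannot be attributed to an absence of stable hemihelices.
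\end{remark}

\subsection{Local minimizers of the three-dimensional energy}
The argument of Kohn and Sternberg \cite{KS}, used in \cite[Theorem 4.2]{CRS1} for strict local minimizers, extends to stable sets.

\begin{theorem}\label{threeD}
Let $L<\infty$, and assume that $E_h$ is weakly lower semicontinuous in $W^{1,2}(\Omega,\R^3)$. For every stable set $\cK$, in particular for those of Theorem \ref{main}, and for all small $h$, there are admissible deformations $v_h$ which minimize $E_h$ locally with respect to the $L^2$-distance of the scaled gradients, and $\dist_{L^2}(\nabla_hv_h,\cK)\to0$ as $h\to0$.
\end{theorem}

\begin{proof}
Sublevel sets of $E$ are bounded in $W^{1,2}$, so on them $L^2$-convergence implies uniform convergence. Hence there is $r>0$ such that every admissible $R\notin\cK$ with $\dist_{L^2}(R,\cK)\le r$ has larger energy than $\cK$. Since $\cK$ is compact, the admissible $v$ with $\dist_{L^2}(\nabla_hv,\cK)\le r$ form a bounded and weakly sequentially closed subset of $W^{1,2}$. For small $h$ it contains a recovery sequence for an element of $\cK$. Let $v_h$ minimize $E_h$ on it.

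By Theorem \ref{gamma}, along any sequence $h\to0$ a subsequence of $\nabla_hv_h$ converges to an admissible $R$ with $\dist_{L^2}(R,\cK)\le r$, whose energy is at most that of $\cK$. Therefore $R\in\cK$. This proves the convergence, and shows that the constraint is inactive for small $h$.
\end{proof}

\subsection{Optimality of the threshold}
For $N=1$ and $L=\infty$, Theorem \ref{main} says that a perversion can be held within a bounded distance of any point of the rod. We show that this is false above $f_*$.

Let $\cK$ be a stable set of the semi-infinite rod. The last zero of $n_2$ is an upper semicontinuous function on $\cK$, so it has a maximum, which we denote by $t(\cK)$.

\begin{theorem}\label{sharp}
Let $f\in(f_*,f_c)\setminus\cF$ and $L=\infty$. There are $\delta,t_*>0$ and a set $\mathcal T\subset[t_*,\infty)$ with $\sum_{t\in\mathcal T}1/t<\infty$ such that $t(\cK)\in[0,t_*]\cup\mathcal T$ for every stable set $\cK$ of $\delta$-hemihelices with one perversion. In particular the conclusion of Theorem \ref{main} fails for $f$.
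\end{theorem}

\begin{proof}
By Proposition \ref{finite} and reflection it suffices to construct $\mathcal T$ for a fixed initial layer $\gamma^0$ ending at $n^+$ and a fixed optimal perversion $\gamma^1$ from $n^+$ to $n^-$, and then to take a finite union.

\emph{Step 1: matching equations.} By Lemma \ref{spectrum} we can straighten the invariant manifolds of $(n^+,0)$ by real analytic coordinates $(A,B)\in\R^2\times\R^2$, in which the flow reads
\begin{equation}\label{saddle}
A'=-\Lambda_0A+P_1(A,B)A,\qquad B'=\Lambda_0B+P_2(A,B)B .
\end{equation}
Here $\Lambda_0=\diag(\lambda_1,\lambda_2)$ with $0<\lambda_1<\lambda_2$, and the matrices $P_j$ vanish at the origin. For large $T_0$ put
\[
\mathcal D=\{T_0+\zeta+\sqrt\zeta:\ \re\zeta>0\}\subset\mathbb C .
\]
For small $\xi=(a,b)$ and real $T\in\mathcal D$, Lemma \ref{complex} gives a unique small solution of \eqref{saddle} on $[0,T]$ with $A(0)=a$ and $B(T)=b$. Its \emph{entry state} $(a,B(0))$ and \emph{exit state} $(A(T),b)$ extend holomorphically to small $\xi\in\mathbb C^4$ and all $T\in\mathcal D$, with $B(0),A(T)=O(e^{-\lambda_1\re T})$.

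Fix a large $\tau$, and let $(a^0,0)$ and $(0,b^0)$ be the states of $\gamma^0$ at $\tau$ and of $\gamma^1$ at $-\tau$. Near $(0,b^0)$, the part of the stable manifold of $n^-$ that follows $\gamma^1$ is an analytic surface in the regular level $\{\cH=0\}$. We write it as $\{\cH=G=0\}$ with $G$ analytic. For $\xi$ near $\xi^0=(a^0,b^0)$ consider the following four scalar equations.
\begin{itemize}
\item[(1)] The entry state, moved backward by the time $\tau$, has position $e_1$.
\item[(2)] The exit state satisfies $G=0$.
\item[(3)] The exit state, moved forward by the time $\tau$, satisfies $n_2=0$.
\end{itemize}
A real solution for which also $\cH=0$ is an extremal from $e_1$ to $n^-$ with $n_2(T+2\tau)=0$.

In the limit $\re T\to\infty$ the equations decouple into (1) for $a$ and (2), (3) for $b$. We claim that $\xi^0$ is an isolated complex solution of the limit system. Differentiate in the direction of the flow. Since $(\gamma^0)'(0)\ne0$, one component of (1) defines a regular curve through $a^0$. If the other component vanished identically on this curve, we would obtain a real arc of extremals from $e_1$ to $n^+$. They would all have action $\sigma_0$, contrary to Proposition \ref{finite}. Likewise (3) defines a regular curve through $b^0$, because the zero of $\gamma^1_2$ is simple, and $G$ does not vanish identically on it because $f\notin\cF$. This proves the claim.

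\emph{Step 2: the exceptional lengths.} Fix a small ball $U\subset\mathbb C^4$ around $\xi^0$ and increase $T_0$. We use two standard facts on isolated zeros of holomorphic maps (see \cite[Chapter 5]{GH}). First, for every $T\in\mathcal D$ the system has the same finite number of solutions $\xi^1(T),\dots,\xi^m(T)$ in $U$, counted with multiplicity. Second, $\sum_j\varphi(\xi^j(T),T)$ is holomorphic in $T$ for every holomorphic $\varphi$.

Let $m_0$ be the maximal number of distinct solutions. Choose a linear form $l$ that separates them for one $T$ at which this number is attained, and set
\[
F_1(T)=\det\Big(\sum_jl(\xi^j(T))^{i+i'}\Big)_{0\le i,i'<m_0}.
\]
By the Vandermonde formula $F_1\not\equiv0$, and there are $m_0$ distinct solutions wherever $F_1\ne0$. Let $\cH_j(T)$ be the value of $\cH$ at the exit state of $\xi^j(T)$. Let $F_2$ be the elementary symmetric function of $\cH_1,\dots,\cH_m$ of highest degree that does not vanish identically, with $F_2=1$ if all of them vanish.

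The product $F=F_1F_2$ is bounded, holomorphic and not identically zero on $\mathcal D$. The Blaschke condition for $\zeta\mapsto F(T_0+\zeta+\sqrt\zeta)$ in the right half-plane shows that the real zeros $T\ge T_0+2$ of $F$ satisfy $\sum1/T<\infty$. For large $t_*$ we put
\[
\mathcal T=\{t\ge t_*:F(t-2\tau)=0\}.
\]

Suppose that $T_1$ is real and $F(T_1)\ne0$. Near $T_1$ the distinct solutions cannot split, so they are holomorphic in $T$ and have constant multiplicities. By conjugation symmetry, a solution that is real at $T_1$ stays real for real $T$. Moreover, the number of $j$ with $\cH_j\ne0$ is maximal at $T_1$. Hence a solution with $\cH=0$ at $T_1$ keeps this property nearby.

\emph{Step 3: conclusion.} Let $n\in\cK$ have its last zero of $n_2$ at $t(\cK)>t_*$, and let $\gamma^0,\gamma^1$ be its transitions. It is an extremal with $\cH=0$, so its acceleration is bounded by a fixed constant. By interpolation, the uniform closeness in Definition \ref{hemihelix} therefore implies closeness of the velocities. Also, $t(\cK)$ is close to $t_1$. So for small $\delta$ and large $t_*$, the restriction of $n$ to $[\tau,t(\cK)-\tau]$ is a small solution of \eqref{saddle}. It gives a real solution of (1)--(3) in $U$ with $\cH=0$, for $T_1=t(\cK)-2\tau$.

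Assume $t(\cK)\notin\mathcal T$. By Step 2, $n$ belongs to an analytic family of extremals $n^T$ from $e_1$ to $n^-$, with $n^T\to n$ uniformly as $T\to T_1$. By the first variation formula they all have the same action. For $T>T_1$ the function $n^T_2$ vanishes at $T+2\tau>t(\cK)$, so $n^T\notin\cK$. This contradicts the stability of $\cK$.

Finally, the conclusion of Theorem \ref{main} would force $\mathcal T$ to meet every sufficiently distant interval of some fixed length. This is incompatible with $\sum_{t\in\mathcal T}1/t<\infty$.
\end{proof}

\appendix
\section{}

We first verify the inequality behind the reduction of Section 3.

\begin{proof}[Proof of Lemma \ref{positivity}]
By \eqref{units},
\[
-2V=m_1^2+m_2^2+qm_3^2+2m_2+2zn_1-z^2+(p-1)(m_2+z^2)^2 .
\]
Since $m$ does not depend on $p$ and $q$, this expression is nondecreasing in both, and we may take $p=\frac43$ and $q=2$. Write
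\[
t=n_1,\qquad a=2-z^2\in[1,2],\qquad b=2-zt\in[1,3].
\]
Then
\[
\psi=\frac{z(a+b)}{2b}=z+\frac{z^2}{2b}(t-z),\qquad\psi'=\frac{z^2a}{2b^2},\qquad k=\frac{5-a}3 .
\]
Using $n_2^2=1-t^2-n_3^2$ we find $-2V=V_0+n_3^2V_1$, where
\begin{align*}
V_0&=(\psi-t)^2-(t-z)^2+\tfrac13(t\psi-z^2)^2,\\
V_1&=-\psi^2+2\big(k-\tfrac43t\psi\big)\psi'+\big(\tfrac43n_3^2+2n_2^2\big)(\psi')^2 .
\end{align*}
Since $\psi-t=(\frac{z^2}{2b}-1)(t-z)$ and $t\psi-z^2=\frac{z(b+2)}{2b}(t-z)$, we have
\[
-V_0=\frac{z^2(t-z)^2}{12b^2}\big(3(1-z^2)+(b-1)(7-b)\big)\ge\frac{z^2}{27}(1-zt)(t-z)^2 .
\]
To estimate $V_1$ we use
\[
k-\tfrac43t\psi=\tfrac13\big(1+a+2b-4a/b\big),\qquad3(1-t^2)\le(2-|t|)^2\le b^2,\qquad z^2a\le1,
\]
together with $\frac43n_3^2+2n_2^2\le2(1-t^2)$. This gives
\begin{align*}
-\frac{4b^2}{z^2}V_1&\ge(a+b)^2-\frac{4a}3\Big(1+a+2b-\frac{4a}b\Big)-\frac{2a}3\\
&=\Big(b-\frac a3\Big)^2+\Big(\frac{16}{3b}-\frac49\Big)a^2-2a .
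\end{align*}
For $b\le2$ the right-hand side is at least $\frac{20}9a^2-2a\ge\frac29$. For $2\le b\le3$ it is at least $\frac{16}9+\frac43a^2-2a\ge\frac{10}9$. Hence $-V_1\ge z^2/162$, and the lemma follows.
\end{proof}

The next lemma is the only step in the proof of Theorem \ref{sharp} that needs the eigenvalues to be real.

\begin{lemma}\label{complex}
If $T_0$ is large, then for small real $(a,b)$ and real $T\in\mathcal D$ the system \eqref{saddle} has exactly one uniformly small solution on $[0,T]$ with $A(0)=a$ and $B(T)=b$. The values $B(0)$ and $A(T)$ extend holomorphically to small $(a,b)\in\mathbb C^4$ and $T\in\mathcal D$, and are $O(e^{-\lambda_1\re T})$ there. All smallness conditions are independent of $T$.
\end{lemma}

\begin{proof}
For $T\in\mathcal D$ let $\Gamma_T$ be the polygonal path through $0$, $\frac12\re T$, $\frac12\re T+i\im T$ and $T$. The real part is nondecreasing along it. On this path we solve
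\begin{align*}
A(\zeta)&=e^{-\Lambda_0\zeta}a+\int_0^\zeta e^{-\Lambda_0(\zeta-s)}P_1A\ds,\\
B(\zeta)&=e^{\Lambda_0(\zeta-T)}b-\int_\zeta^Te^{\Lambda_0(\zeta-s)}P_2B\ds
\end{align*}
in the norm $\sup\big(e^{\lambda_1\re\zeta}|A|+e^{\lambda_1\re(T-\zeta)}|B|\big)$. Since $\Lambda_0$ is real and diagonal, $|e^{-\Lambda_0\zeta}|\le e^{-\lambda_1\re\zeta}$ for $\re\zeta\ge0$. On a ball of small radius $r$ the integral operators therefore have Lipschitz constant at most
\[
Cr\int_{\Gamma_T}\big(e^{-\lambda_1\re s}+e^{-\lambda_1\re(T-s)}\big)|\mathrm ds|\le Cr\big(1+|\im T|\,e^{-\lambda_1\re T/2}\big).
\]
On $\mathcal D$ we have $|\im T|\le C(\re T)^2$, so this is at most $Cr$. The contraction principle gives a solution and the stated bounds. For real $T$ the same equations are also a contraction on a small ball in the supremum norm, which gives uniqueness among uniformly small solutions.

To prove holomorphy near a given $T_1\in\mathcal D$, use instead the path $\Gamma_{T_1}$ followed by the segment from $T_1$ to $T$, parametrized linearly on $[0,1]$. This fixed point problem depends holomorphically on $(a,b,T)$, and so does its solution. The solution continues to a neighbourhood of the path of fixed width, with the same bounds up to a constant factor. By uniqueness it agrees with the solution on $\Gamma_T$.
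\end{proof}

\end{document}
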